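\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lb}{\llbracket}
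\newcommand{\rb}{\rrbracket}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\begin{document}

\title[Euler scheme for fBm driven SDEs: a short proof]
{First-order Euler scheme for SDEs driven by\\ rough fractional Brownian motions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Tindel proved that the modified Euler scheme for an equation driven by a fractional Brownian motion with Hurst parameter $\frac13<H<\frac12$ converges almost surely at any rate slower than $n^{\frac12-2H}$, and that its normalized error satisfies a functional central limit theorem. This article gives a short proof of both statements, with one derivative fewer on the diffusion coefficient. We linearize the error around the exact solution and observe that the controlled path norm of the quadratic remainder is bounded by the supremum norm of the error. A single induction over the grid then gives the optimal rate. All the Gaussian estimates, as well as the central limit theorem for the L\'evy areas, are derived from one almost orthogonality inequality.
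\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $B$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $\frac13<H<\frac12$. We study the time discretization of the rough differential equation
\begin{equation}\label{eq:sde}
dy_t=b(y_t)\,dt+\sum_{j=1}^m V_j(y_t)\,dB^j_t,\qquad t\in[0,T],
\end{equation}
with a given initial condition $y_0\in\RR^d$. Throughout the article we assume that $b\in C^2_b(\RR^d,\RR^d)$ and $V_j\in C^3_b(\RR^d,\RR^d)$. The grid is uniform: $h=T/n$ and $t_k=kh$.

\begin{notation}
We write $\partial A$ for the Jacobian matrix of a vector field $A$, and we set $V_{ij}=\partial V_j\,V_i$ and $V_{ijl}=\partial V_{jl}\,V_i$. Increments are denoted by $\delta f_{st}=f_t-f_s$, and $\BB^{ij}_{st}=\int_s^t\delta B^i_{su}\,dB^j_u$. Indices in $\{1,\dots,m\}$ which are repeated in a product are summed.
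\end{notation}

The second-order Taylor scheme of Davie \cite{D} contains the term $V_{ij}\BB^{ij}_{t_kt_{k+1}}$, which is hard to simulate. One can replace $\BB$ by products of increments, as in \cite{DNT,FR}. One can also replace it by its mean, as Hu, Liu and Nualart \cite{HLN} did for $H>\frac12$. The second choice gives the modified Euler scheme: $y^n_0=y_0$ and, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{eq:scheme}
y^n_t=y^n_{t_k}+b(y^n_{t_k})(t-t_k)+V_j(y^n_{t_k})\,\delta B^j_{t_kt}
+\frac12\sum_{j=1}^mV_{jj}(y^n_{t_k})(t-t_k)^{2H}.
\end{equation}
Its error is described in terms of two constants, computed from a planar fBm indexed by $\RR$:
\begin{equation}\label{eq:QP}
Q=\sum_{k\in\ZZ}\mE\big[\BB^{12}_{0,1}\,\BB^{12}_{k,k+1}\big],\qquad
P=\sum_{k\in\ZZ}\mE\big[\BB^{12}_{0,1}\,\BB^{21}_{k,k+1}\big].
\end{equation}
Our purpose is to give a short proof of the following result.

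\begin{theorem}\label{thm:main}
Let $y$ and $y^n$ be defined by \eqref{eq:sde} and \eqref{eq:scheme}.

\noindent\emph{(i)} For every $\ka>0$, almost surely,
\[
\lim_{n\to\infty}n^{2H-\frac12-\ka}\sup_{t\in[0,T]}|y_t-y^n_t|=0 .
\]

\noindent\emph{(ii)} The couple $(n^{2H-\frac12}(y-y^n),B)$ converges in law in $C([0,T])$, and hence in $D([0,T])$, to $(U,B)$. Here $U$ is the solution of
\begin{equation}\label{eq:U}
U_t=\int_0^t\partial b(y_s)U_s\,ds+\int_0^t\partial V_j(y_s)U_s\,dB^j_s+\int_0^tV_{ij}(y_s)\,dW^{ij}_s,
\end{equation}
and $W$ is an $\RR^{m\times m}$-valued Brownian motion, independent of $B$, such that
\begin{equation}\label{eq:covW}
\mE\big[W^{ij}_tW^{i'j'}_s\big]=T^{4H-1}\big(Q\,\one_{\{i=i',\,j=j'\}}+P\,\one_{\{i=j',\,j=i'\}}\big)(t\wedge s).
\end{equation}
\end{theorem}

Since $W$ and its transpose have the same law, the order of the indices in the last term of \eqref{eq:U} is immaterial. We know of two earlier approaches to Theorem \ref{thm:main}, both of which assume $V_j\in C^4_b$.

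\smallskip\noindent\emph{(i)} The theorem is due to Liu and Tindel \cite{LT}. They bound the scheme uniformly in $n$, lift the scheme and then the error to rough paths, and study a linear equation whose coefficients depend on $n$. This gives a first, suboptimal rate. The rate is then improved in successive rounds, whose number tends to infinity as $H\downarrow\frac13$. The Gaussian estimates are obtained from explicit covariances of iterated integrals, and the central limit theorem for the L\'evy areas is adapted from earlier work, in particular \cite{NTU}.

\smallskip\noindent\emph{(ii)} Aida and Naganuma \cite{AN1} work on dyadic grids. They join the solution to the scheme by a one-parameter family of discrete equations, and estimate this family together with its Jacobians and its derivative in the parameter. This reduces the error to a weighted sum, which is handled by \cite{LT} or by the Malliavin calculus arguments of \cite{AN2}. Their method covers other schemes and also gives rates in $L^p$. We do not address $L^p$ rates here, nor the weak rate obtained in \cite{LLT}.

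\smallskip
The present proof has three ingredients.

\smallskip\noindent$(a)$ We linearize around the exact solution, so that the only linear equation involved is the one for the Jacobian of \eqref{eq:sde}. This produces a discrete rough integral whose integrand is quadratic in the error. Let $\rho$ be the supremum of the error. The main observation is that the integrand is $O(\rho^2)$ in supremum norm and still $O(\rho)$ in controlled path norm (Lemma \ref{lem:quad}). Its integral is therefore $O(\rho^{1+\theta})$ for some $\theta>0$. Such a term can be absorbed, and one induction over the grid gives stability and the optimal rate together.

\smallskip\noindent$(b)$ Weighted sums are bounded pathwise, for all weights at once, in terms of a single random variable $K_n$. The weights may thus depend on the scheme and need not have moments.

\smallskip\noindent$(c)$ The Gaussian spaces generated by $B$ on different cells of the grid are almost orthogonal (Lemma \ref{lem:orth}). This gives every moment bound we need and, with an explicit characteristic function, the central limit theorem.

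\smallskip
As a result, we need no separate a priori estimate for the scheme, no rough path above the scheme or the error, no approximate Jacobian and no iteration on the rate. We compute no covariance of iterated integrals explicitly. No result of \cite{LT,AN1,AN2,NTU} is used. We rely only on the existence theorems recalled in Section \ref{sec:rp} and on textbook facts about Wiener chaos and weak convergence.

Several ideas are borrowed. Deducing convergence from consistency and linearized stability, by induction on the time step, is a classical method of Strang \cite{S}. Controlled paths and their product formula come from Gubinelli \cite{G}. Treating weighted sums as discrete rough integrals, and finding their limit through a coarser partition, is due to Liu and Tindel \cite{LT,LT2}. Expansions of the error like the one in Proposition \ref{prop:exp} appear in \cite{LT,AN1}. Angles between the Gaussian spaces of an fBm were studied by Norros and Saksman \cite{NS}, and passing from such angles to nonlinear functionals goes back to Gebelein \cite{Ge}.

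Sections \ref{sec:rp} and \ref{sec:fbm} contain the analytic and the Gaussian preliminaries, which are combined in Section \ref{sec:sums} to bound weighted sums. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:rate} and \ref{sec:clt} respectively.

\medskip\noindent\textbf{Notation.}
The set of grid points in $[s,t]$ is denoted by $\lb s,t\rb$. For a function $\Xi$ of two times and a set $I\subset[0,T]$, we put
\[
\delta\Xi_{sut}=\Xi_{st}-\Xi_{su}-\Xi_{ut},\qquad
\|\Xi\|_{\lambda,I}=\sup_{s<t\text{ in }I}\frac{|\Xi_{st}|}{|t-s|^\lambda},
\]
and $\|f\|_{\lambda,I}=\|\delta f\|_{\lambda,I}$ for a path $f$. The letter $C$ denotes a deterministic constant, and $G$ an almost surely finite function of $B$. Both may change from line to line, but they never depend on $n$ or on the times under consideration. We write $O(a)$ for a quantity bounded by $Ga$.

\section{Elements of rough paths theory}\label{sec:rp}

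We fix once and for all the exponents
\[
\al=2H-\tfrac12,\qquad \max(\tfrac13,\al)<\ga<H,\qquad \be=\tfrac12-H+\ga,\qquad \mu=3\ga-2\ga\theta,
\]
where $\theta\in(0,1)$ is so small that $\mu>1$. Then $\ga<\be<\frac12<2\ga$ and $1<\mu<3\ga<1+\ga<4\ga$. Since $\al+\be=H+\ga$, we also have
\begin{equation}\label{eq:trade}
h^\al|t-s|^\be\le h^{H-\ga}|t-s|^{2\ga}\qquad\text{whenever }|t-s|\ge h.
\end{equation}

\subsection{Controlled paths and rough differential equations}

We first recall the construction of the rough path above $B$; see \cite[Chapters 9 and 15]{FV}.

\begin{theorem}\label{thm:lift}
The double and triple iterated integrals over $[s,t]$ of the piecewise linear interpolations of $B$ converge in $L^2(\Omega)$ as the mesh tends to $0$. The limits $\BB^{ij}_{st}$ and $\BB^{ijl}_{st}$ have versions which are respectively $O(|t-s|^{2\ga})$ and $O(|t-s|^{3\ga})$, and which satisfy
\begin{gather}
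\delta\BB^{ij}_{sut}=\delta B^i_{su}\delta B^j_{ut},\qquad
\delta\BB^{ijl}_{sut}=\BB^{ij}_{su}\delta B^l_{ut}+\delta B^i_{su}\BB^{jl}_{ut},\label{eq:chen}\\
\BB^{ij}_{st}+\BB^{ji}_{st}=\delta B^i_{st}\delta B^j_{st}.\label{eq:geo}
\end{gather}
Moreover, $\|B\|_{\ga,[0,T]}$ has moments of all orders.
\end{theorem}

We measure controlled paths with two norms, a weak one and a strong one. The set $I$ below may be discrete.

\begin{Def}
Let $f$ be a path on $I\subset[0,T]$, given together with paths $f'=(f'_1,\dots,f'_m)$ called its derivative. We set $R^f_{st}=\delta f_{st}-f'_{j,s}\delta B^j_{st}$ and
\[
[f]_I=\sup_I(|f|+|f'|),\qquad \|f\|_I=[f]_I+\|f'\|_{\ga,I}+\|R^f\|_{2\ga,I}.
\]
We say that $f$ is controlled if $\|f\|_I<\infty$. Derivatives of products and compositions are defined by the Leibniz and chain rules, and $f''_{ij}$ stands for $(f'_j)'_i$.
\end{Def}

\begin{lemma}\label{lem:alg}
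Let $f,g$ be controlled on $I$ and let $\vp\in C^2_b$. Then $\|f\|_{\ga,I}\le G\|f\|_I$ and $\|\vp(f)\|_I\le G(1+\|f\|_I)^2$. Furthermore,
\begin{equation}\label{eq:tame}
[fg]_I\le C[f]_I[g]_I,\qquad \|fg\|_I\le G\big([f]_I\|g\|_I+\|f\|_I[g]_I\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\delta f_{st}=f'_{j,s}\delta B^j_{st}+R^f_{st}$. The second one holds because $\partial\vp$ is Lipschitz and $R^{\vp(f)}_{st}=\partial\vp(f_s)R^f_{st}+O(|\delta f_{st}|^2)$. The bound on $[fg]_I$ is the Leibniz rule. Finally,
\begin{align*}
R^{fg}_{st}&=f_sR^g_{st}+R^f_{st}\,g_t+f'_{j,s}\,\delta B^j_{st}\,\delta g_{st},\\
\delta((fg)')_{st}&=f'_s\,\delta g_{st}+\delta f'_{st}\,g_t+f_s\,\delta g'_{st}+\delta f_{st}\,g'_t,
\end{align*}
and each term on the right contains a factor bounded by $[f]_I$ or by $[g]_I$.
\end{proof}

The next statement gathers the standard existence results for equation \eqref{eq:sde} and for linear rough equations; see \cite[Chapters 10 and 12]{FV} and \cite[Chapters 4 and 8]{FH}.

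\begin{theorem}\label{thm:rde}
Equation \eqref{eq:sde} has a unique solution. It is controlled on $[0,T]$, with $y'_j=V_j(y)$, and
\begin{equation}\label{eq:davie}
\delta y_{st}=\int_s^tb(y_u)\,du+V_j(y_s)\delta B^j_{st}+V_{ij}(y_s)\BB^{ij}_{st}+O(|t-s|^{3\ga}).
\end{equation}
The equation $d\Phi=\partial b(y)\Phi\,dt+\partial V_j(y)\Phi\,dB^j$, with $\Phi_0=\mathrm{Id}$, has a unique solution on $[0,T]$. This solution is invertible, and $\Psi=\Phi^{-1}$ solves $d\Psi=-\Psi\partial b(y)\,dt-\Psi\partial V_j(y)\,dB^j$. Both paths are controlled, with $\Phi'_j=\partial V_j(y)\Phi$ and $\Psi'_j=-\Psi\partial V_j(y)$, and
\begin{equation}\label{eq:Psi}
\delta\Psi_{st}=-\Psi_s\partial b(y_s)(t-s)+\Psi'_{j,s}\delta B^j_{st}+\Psi''_{ij,s}\BB^{ij}_{st}+O(|t-s|^{3\ga}).
\end{equation}
\end{theorem}

\subsection{Sewing and a third-order expansion}

We include the usual sewing bound, with Young's proof \cite{Y}.

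\begin{lemma}\label{lem:sew}
Let $s=r_0<\dots<r_N=t$ and $\lambda>1$. Suppose that $|\delta\Xi_{uvw}|\le A|w-u|^\lambda$ for all $u<v<w$ among these points. Then
\[
\Big|\sum_{k<N}\Xi_{r_kr_{k+1}}-\Xi_{st}\Big|\le C_\lambda A|t-s|^\lambda .
\]
\end{lemma}

\begin{proof}
If $N\ge2$, some interior point satisfies $r_{k+1}-r_{k-1}\le2(t-s)/(N-1)$. Deleting it changes the sum by at most $2^\lambda A|t-s|^\lambda(N-1)^{-\lambda}$. Repeat until only $s$ and $t$ remain.
\end{proof}

\begin{lemma}\label{lem:taylor}
For $0\le s<t\le T$ we have
\[
\delta y_{st}=b(y_s)(t-s)+V_j(y_s)\delta B^j_{st}+V_{ij}(y_s)\BB^{ij}_{st}+V_{ijl}(y_s)\BB^{ijl}_{st}+O(|t-s|^{1+\ga}).
\]
\end{lemma}

\begin{proof}
Let $\Xi_{st}$ be the remainder in \eqref{eq:davie} minus $V_{ijl}(y_s)\BB^{ijl}_{st}$. By \eqref{eq:chen},
\begin{align*}
\delta\Xi_{sut}={}&\big(\delta V_l(y)_{su}-V_{jl}(y_s)\delta B^j_{su}-V_{ijl}(y_s)\BB^{ij}_{su}\big)\delta B^l_{ut}\\
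&+\big(\delta V_{jl}(y)_{su}-V_{ijl}(y_s)\delta B^i_{su}\big)\BB^{jl}_{ut}+\delta V_{ijl}(y)_{su}\,\BB^{ijl}_{ut}.
\end{align*}
The first bracket is $O(|u-s|)$, by a second-order Taylor expansion of $V_l$ together with \eqref{eq:davie} and \eqref{eq:geo}. The second one is $O(|u-s|^{2\ga})$ by Lemma \ref{lem:alg}, and $V_{ijl}$ is Lipschitz. Hence $\delta\Xi_{sut}=O(|t-s|^{1+\ga})$. Since $\Xi_{st}=O(|t-s|^{3\ga})$, the sums of $\Xi$ along partitions of $[s,t]$ vanish as the mesh tends to $0$, and Lemma \ref{lem:sew} gives $\Xi_{st}=O(|t-s|^{1+\ga})$. Replacing $\int_s^tb(y_u)\,du$ by $b(y_s)(t-s)$ causes an error of the same order.
\end{proof}

\section{Elements of fractional Brownian motions}\label{sec:fbm}

Let $\ch\subset L^2(\Omega)$ be the Gaussian space generated by $B$. Let $\ch_k$ be the closed subspace generated by the increments of $B$ inside $[t_k,t_{k+1}]$, and $\Pi_k$ the orthogonal projection onto $\ch_k$. We denote by $\|\cdot\|$ the norm of $\ch^{\otimes q}$ and by $I_q$ the multiple Wiener integral.

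We use three facts from \cite[Chapter 2]{NP}. First, $\|I_q(\phi)\|_{L^2}^2\le q!\,\|\phi\|^2$, with equality for symmetric $\phi$. Second, all $L^p$ norms, $1\le p<\infty$, are equivalent on a finite sum of chaoses. Third, if $a\in\ch$ and $\phi\in\ch^{\otimes2}$ is symmetric, then
\begin{equation}\label{eq:prod}
a\,I_2(\phi)=I_3(a\otimes\phi)+2I_1(\phi a),
\end{equation}
where in the last term $\phi$ acts as a Hilbert--Schmidt operator on $\ch$.

\subsection{Almost orthogonality of the cells}

\begin{lemma}\label{lem:orth}
Let $q\ge1$ and $\phi_k\in\ch_k^{\otimes q}$. With a constant depending only on $H$, we have
\begin{equation}\label{eq:angle}
|\langle\phi_k,\phi_l\rangle|\le C(1+|k-l|)^{2H-2}\|\phi_k\|\,\|\phi_l\|.
\end{equation}
Consequently,
\begin{equation}\label{eq:orth}
\Big\|\sum_k\phi_k\Big\|^2\le\sum_{k,l}|\langle\phi_k,\phi_l\rangle|\le C\sum_k\|\phi_k\|^2 .
\end{equation}
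\end{lemma}

\begin{proof}
By scaling we may take $h=1$, and by the Cauchy--Schwarz inequality we may assume $|k-l|\ge2$. For $\RR^m$-valued step functions $\vp,\psi$ with compact support, the variables $B(\vp)=\int\vp\cdot dB$ and $B(\psi)$ satisfy
\begin{equation}\label{eq:sob}
\langle B(\vp),B(\psi)\rangle=\frac{H(1-2H)}2\iint_{\RR^2}(\vp_u-\vp_v)\cdot(\psi_u-\psi_v)\,|u-v|^{2H-2}\,du\,dv .
\end{equation}
Indeed, when $m=1$ and $\vp=\psi=\one_{[s,t]}$, both sides equal $|t-s|^{2H}$. The general case follows by polarization and independence of the coordinates.

Let $\vp$ be supported in $[k,k+1]$. Taking $\psi=\vp$ in \eqref{eq:sob} and keeping only the region $u\in[k,k+1]$, $v\in[k+1,k+2]$, we get
\[
\|\vp\|_{L^1(\RR)}\le\|\vp\|_{L^2(\RR)}\le C\|B(\vp)\| .
\]
If instead $\psi$ is supported in $[l,l+1]$, then \eqref{eq:sob} equals $-H(1-2H)\iint\vp_u\cdot\psi_v\,|u-v|^{2H-2}du\,dv$. In absolute value this is at most $C(|k-l|-1)^{2H-2}\|\vp\|_{L^1(\RR)}\|\psi\|_{L^1(\RR)}$. By density, we have shown that $\|\Pi_k\Pi_l\|_{\rm op}\le C(1+|k-l|)^{2H-2}$.

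Now $\langle\phi_k,\phi_l\rangle=\langle\phi_k,(\Pi_k\Pi_l)^{\otimes q}\phi_l\rangle$ and $\|\Pi_k\Pi_l\|_{\rm op}\le1$, which gives \eqref{eq:angle}. Since $2H-2<-1$, the bound $2\|\phi_k\|\|\phi_l\|\le\|\phi_k\|^2+\|\phi_l\|^2$ yields \eqref{eq:orth}.
\end{proof}

\subsection{Upper-bound estimates for sums of iterated integrals}

The local error of the scheme is expressed through the matrices $\xi_k$ and the vectors $\eta_k$ given by
\[
\xi^{ij}_k=\BB^{ij}_{t_kt_{k+1}}-\tfrac12h^{2H}\one_{\{i=j\}},\qquad
\eta_k=\big(\BB^{ijl}_{t_kt_{k+1}},\ \delta B^l_{t_kt_{k+1}}\xi^{ij}_k\big)_{i,j,l\le m}.
\]
The matrix $\xi_k$ is centered, by \eqref{eq:geo} for $i=j$ and by the symmetry $B^i\mapsto-B^i$ for $i\ne j$. According to Theorem \ref{thm:lift}, its entries are $L^2$ limits of even polynomials of degree two in elements of $\ch_k$. Each entry is therefore of the form $I_2(\phi_k)$ with $\phi_k\in\ch_k^{\otimes2}$ symmetric, and $\|\phi_k\|\le Ch^{2H}$ by scaling. Likewise, the entries of $\eta_k$ are limits of odd polynomials of degree three. Each of them is the sum of an $I_1$ and an $I_3$, with kernels in $\ch_k$ and $\ch_k^{\otimes3}$ of norm at most $Ch^{3H}$.

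\begin{lemma}\label{lem:mom}
Let $k$ range over a set of $N$ indices, and let $a_k\in\ch$ satisfy $\|a_k\|\le A$. Then for every $p\ge1$,
\[
\Big\|\sum_k\xi_k\Big\|_{L^p}\le C_ph^{2H}\sqrt N,\quad
\Big\|\sum_k\eta_k\Big\|_{L^p}\le C_ph^{3H}\sqrt N,\quad
\Big\|\sum_ka_k\xi_k\Big\|_{L^p}\le C_pAh^{2H}\sqrt N .
\]
\end{lemma}

\begin{proof}
It is enough to take $p=2$. The first two bounds follow from \eqref{eq:orth}. For the third one, write an entry of $\xi_k$ as $I_2(\phi_k)$ and apply \eqref{eq:prod}. We have
\[
\Big\|\sum_ka_k\otimes\phi_k\Big\|^2=\sum_{k,l}\langle a_k,a_l\rangle\langle\phi_k,\phi_l\rangle\le CA^2h^{4H}N
\]
by \eqref{eq:orth}. The vector $\phi_ka_k$ belongs to $\ch_k$ and has norm at most $CAh^{2H}$, so \eqref{eq:orth} gives the same bound for $\|\sum_k\phi_ka_k\|^2$.
\end{proof}

For grid points $s<t$, we define
\[
F_{st}=\sum_{s\le t_k<t}\xi_k,\qquad
\FF_{st}=\sum_{s\le t_k<t}\delta B_{st_k}\otimes\xi_k,\qquad
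E_{st}=\sum_{s\le t_k<t}\eta_k .
\]
Observe that $\delta F=0$, $\delta E=0$, $\delta\FF_{sut}=\delta B_{su}\otimes F_{ut}$ and $\FF_{t_kt_{k+1}}=0$. The following lemma is a grid version of Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH}.

\begin{lemma}\label{lem:Kn}
There are random variables $K_n\ge1$, bounded in $L^p$ for every finite $p$, such that for all grid points $s<t$,
\[
|F_{st}|\le K_nh^\al|t-s|^\be,\qquad
|\FF_{st}|\le K_nh^\al|t-s|^{\be+\ga},\qquad
|E_{st}|\le K_nh^{\al+H}|t-s|^\be .
\]
In particular, $n^{-\ka}K_n\to0$ almost surely for every $\ka>0$.
\end{lemma}

\begin{proof}
Call block an interval $J=[l2^qh,(l+1)2^qh]\subset[0,T]$, where $l,q\ge0$ are integers. Let $M_n$ be the maximum over all blocks of
\[
\frac{|F_J|}{h^\al|J|^\be}+\frac{|\FF_J|}{h^\al|J|^{\be+\ga}}+\frac{|E_J|}{h^{\al+H}|J|^\be}.
\]
By Lemma \ref{lem:mom} with $N=|J|/h$ and $A=|J|^H$, this quantity has $L^p$ norm at most $C_p|J|^{H-\ga}$. There are at most $T/\ell$ blocks of length $\ell$. Hence, for $p(H-\ga)>1$,
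\[
\mE[M_n^p]\le C_p\sum_{q:\,2^qh\le T}(2^qh)^{p(H-\ga)-1}\le C_p .
\]
The maximal blocks $J$ contained in $[s,t]$ partition this interval, and at most two of them have any given length. Along this partition, $F$ and $E$ are additive and $\FF_{st}=\sum_J(\FF_J+\delta B_{s,\min J}\otimes F_J)$. Summing geometric series gives the three bounds with $K_n=1+C(1+\|B\|_{\ga,[0,T]})M_n$. The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

\section{Weighted random sums}\label{sec:sums}

In this section $s<t$ are grid points and $I=\lb s,t-h\rb$. The estimates are pathwise and hold for all weights simultaneously. They involve the weights on $I$ only, and not at the final time $t$. We put
\[
\cn_I(f)=[f]_I^{\theta}\,\|f\|_I^{1-\theta},\qquad\text{so that}\qquad [f]_I\le\cn_I(f)\le\|f\|_I .
\]

\begin{prop}\label{prop:sum}
Let $X$ and $\XX^1,\dots,\XX^m$ be real functions of two grid points such that
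\[
\delta X=0,\qquad\delta\XX^i_{uvw}=\delta B^i_{uv}X_{vw},\qquad|X_{uv}|\le A|v-u|^\ga,\qquad|\XX^i_{uv}|\le A|v-u|^{2\ga}.
\]
For $f$ controlled on $I$, set $\Xi_{uv}=f_uX_{uv}+f'_{i,u}\XX^i_{uv}$. Then
\[
\Big|\sum_{t_k\in I}\Xi_{t_kt_{k+1}}-\Xi_{st}\Big|\le GA\,\cn_I(f)\,|t-s|^\mu .
\]
\end{prop}

\begin{proof}
For $u<v<w$ in $\lb s,t\rb$ we have $u,v\in I$ and $\delta\Xi_{uvw}=-R^f_{uv}X_{vw}-\delta f'_{i,uv}\XX^i_{vw}$. This is bounded both by $GA\|f\|_I|w-u|^{3\ga}$ and by $GA[f]_I|w-u|^\ga$. Taking the geometric mean with weights $1-\theta$ and $\theta$, we get $|\delta\Xi_{uvw}|\le GA\,\cn_I(f)|w-u|^\mu$. Lemma \ref{lem:sew} concludes the proof.
\end{proof}

\begin{cor}\label{cor:sum}
Let $f$ be controlled on $I$ and let $g$ be any path on $I$. Then, for each $j$ and for each entry of $\xi_k$ and $\eta_k$,
\begin{gather}
\Big|\sum_{t_k\in I}\big(f_{t_k}\delta B^j_{t_kt_{k+1}}+f'_{i,t_k}\BB^{ij}_{t_kt_{k+1}}\big)-f_s\delta B^j_{st}\Big|\le G\,\cn_I(f)|t-s|^{2\ga},\label{eq:sumB}\\
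\Big|\sum_{t_k\in I}f_{t_k}\xi_k\Big|\le GK_nh^\al\big(|f_s||t-s|^\be+|f'_s||t-s|^{\be+\ga}+\cn_I(f)|t-s|^\mu\big),\label{eq:sumxi}\\
\Big|\sum_{t_k\in I}g_{t_k}\eta_k\Big|\le CK_nh^H\big(\sup_I|g|+\|g\|_{\ga,I}\big)|t-s|^{2\ga}.\label{eq:sumeta}
\end{gather}
In particular,
\begin{equation}\label{eq:sumxi2}
\Big|\sum_{t_k\in I}f_{t_k}\xi_k\Big|\le GK_nh^\al\,\cn_I(f)\,|t-s|^\be .
\end{equation}
\end{cor}

\begin{proof}
For \eqref{eq:sumB}, apply Proposition \ref{prop:sum} to $X=\delta B^j$ and $\XX^i=\BB^{ij}$. For \eqref{eq:sumxi}, apply it to the entries of $F$ and $\FF$, with $A=CK_nh^\al$, and use Lemma \ref{lem:Kn}. For \eqref{eq:sumeta}, note that $|E_{uv}|\le CK_nh^H|v-u|^{2\ga}$ by \eqref{eq:trade}. Then apply Lemma \ref{lem:sew} with $\lambda=3\ga$ to $\Xi_{uv}=g_uE_{uv}$, for which $\delta\Xi_{uvw}=-\delta g_{uv}E_{vw}$.
\end{proof}

\section{Rate of convergence for the Euler scheme}\label{sec:rate}

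On the grid $\lb0,T\rb$ we set
\[
x=y^n,\qquad e=y-x,\qquad z=\Psi e .
\]
We give $x$ the derivative $x'_j=V_j(x)$. The paths in this section are explicit functions of $(y,x,\Psi)$, so their derivatives are determined by the chain rule and do not depend on how the functions are written. For instance, $e'_j=V_j(y)-V_j(x)$ and $e''_{ij}=V_{ij}(y)-V_{ij}(x)$. Multiplication by $\Psi$ removes the part of $e'$ which is linear in $e$:
\begin{equation}\label{eq:zprime}
z'_j=\Psi\big(V_j(y)-V_j(x)-\partial V_j(y)e\big)=\Psi D_je,\qquad
D_j=\int_0^1\big(\partial V_j(y-\lambda e)-\partial V_j(y)\big)\,d\lambda .
\end{equation}

\subsection{The linearized error}

\begin{lemma}\label{lem:step}
Let $s=t_k$ and $t=t_{k+1}$. With all the coefficients evaluated at time $s$, we have
\[
\delta z_{st}=z'_j\delta B^j_{st}+z''_{ij}\BB^{ij}_{st}+\Psi V_{ij}(x)\xi^{ij}_k+g\cdot\eta_k+O\big(|e_s|^2h+|e_s|h^{3\ga}+h^{1+\ga}\big),
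\]
where $g$ is defined by $g\cdot\eta_k=\Psi V_{ijl}(y)\BB^{ijl}_{st}+\Psi'_lV_{ij}(x)\delta B^l_{st}\xi^{ij}_k$.
\end{lemma}

\begin{proof}
We omit the subscript $st$. The scheme reads $\delta x=b(x)h+V_j(x)\delta B^j+V_{ij}(x)(\BB^{ij}-\xi^{ij}_k)$. Subtracting this from Lemma \ref{lem:taylor} gives $\delta e=L+\tau$, where
\[
L=(b(y)-b(x))h+e'_j\delta B^j+e''_{ij}\BB^{ij},\qquad
\tau=V_{ij}(x)\xi^{ij}_k+V_{ijl}(y)\BB^{ijl}+O(h^{1+\ga}).
\]
Hence $\delta z=\delta\Psi\,e_s+\Psi_tL+\Psi_t\tau$. Since $\Psi_t=\Psi_s+\Psi'_l\delta B^l+O(h^{2\ga})$ and $\xi_k=O(h^{2\ga})$,
\[
\Psi_t\tau=\Psi V_{ij}(x)\xi^{ij}_k+g\cdot\eta_k+O(h^{1+\ga}).
\]
The three coefficients in $L$ are $O(|e_s|)$. Using \eqref{eq:Psi}, we thus obtain
\begin{align*}
\delta\Psi\,e_s+\Psi_tL={}&\Psi\big(b(y)-b(x)-\partial b(y)e\big)h+(\Psi'_je+\Psi e'_j)\delta B^j\\
&+(\Psi''_{ij}e+\Psi e''_{ij})\BB^{ij}+\Psi'_ie'_j\,\delta B^i\delta B^j+O(|e_s|h^{3\ga}).
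\end{align*}
The first term on the right is $O(|e_s|^2h)$, and the second one is $z'_j\delta B^j$. By \eqref{eq:geo}, the next two add up to $(\Psi''_{ij}e+\Psi e''_{ij}+\Psi'_ie'_j+\Psi'_je'_i)\BB^{ij}$, which is $z''_{ij}\BB^{ij}$ by the Leibniz rule.
\end{proof}

We come to the key estimate. It bounds the strong norm of $z'$ by the supremum of $z$, although the strong norm of $z$ is only assumed to be bounded.

\begin{lemma}\label{lem:quad}
Let $I$ be a discrete interval and $\rho=\max_I|z|$. Assume that
\begin{equation}\label{eq:hyp}
\rho\le1\qquad\text{and}\qquad\|R^z\|_{2\ga,I}\le1 .
\end{equation}
Then, with $G$ independent of $n$ and $I$,
\[
\|x\|_I\le G,\qquad[e]_I\le G\rho,\qquad[z']_I\le G\rho^2,\qquad\|z'\|_I\le G\rho .
\]
In particular, $\cn_I(z')\le G\rho^{1+\theta}$.
\end{lemma}

\begin{proof}
Since $e=\Phi z$ and $|e'|\le C|e|$, we have $[e]_I\le G\rho$. By \eqref{eq:zprime}, $|z'|\le G$ on $I$, so that \eqref{eq:hyp} gives $\|z\|_{\ga,I}\le G$. The same H\"older bound then holds for $e=\Phi z$, for $x=y-e$ and, by \eqref{eq:zprime}, for $z'$. Thus $\|z\|_I\le G$, and Lemma \ref{lem:alg} gives in turn
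\[
\|e\|_I\le G,\qquad\|x\|_I\le G,\qquad\|D_j\|_I\le G .
\]
Because $\partial V_j$ and $\partial^2V_j$ are bounded and Lipschitz, we also have $[D_j]_I\le G[e]_I\le G\rho$. Now \eqref{eq:tame} yields $[D_je]_I\le G\rho^2$ and $\|D_je\|_I\le G\rho$. Multiplication by $\Psi$ preserves both bounds.
\end{proof}

\subsection{Optimal rate of convergence}

The main term of the error is the weighted sum
\begin{equation}\label{eq:S}
S^n_t=\sum_{t_k<t}\Psi_{t_k}V_{ij}(y_{t_k})\,\xi^{ij}_k,\qquad t\in\lb0,T\rb,
\end{equation}
which we extend to $[0,T]$ by linear interpolation. This multiplies H\"older seminorms by at most $3$, so \eqref{eq:sumxi2} gives
\begin{equation}\label{eq:Sbound}
\|S^n\|_{\be,[0,T]}\le GK_nh^\al .
\end{equation}

\begin{prop}\label{prop:exp}
Let $0<\ka<\min(\al\theta,\,3\ga-1,\,\ga-\al)$. Then, almost surely,
\[
\lim_{n\to\infty}n^{\al+\ka}\sup_{t\in[0,T]}\big|y_t-y^n_t-\Phi_tS^n_t\big|=0 .
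\]
\end{prop}

\begin{proof}
Let $\tilde S$ be the sum \eqref{eq:S} with $V_{ij}(x)$ in place of $V_{ij}(y)$.

\step{Step 1: Summation of the local errors.}
Let $r<T$ be a grid point, and suppose that \eqref{eq:hyp} holds for $I=\lb0,r\rb$. Take $s<t$ in $\lb0,r+h\rb$ and sum the identity of Lemma \ref{lem:step} over $t_k\in\lb s,t-h\rb\subset I$. By Lemma \ref{lem:quad} we have $\cn_I(z')\le G\rho^{1+\theta}$, while the supremum and the $\ga$-H\"older seminorm of $g$ on $I$ are at most $G$. We apply \eqref{eq:sumB} to the terms in $z'$ and $z''$, and \eqref{eq:sumeta} to the terms in $g$. The remainders add up to $O\big((\rho^2+\rho h^{3\ga-1}+h^\ga)|t-s|\big)$. Therefore
\begin{equation}\label{eq:main}
|R^z_{st}-\delta\tilde S_{st}|\le G\big(\rho^{1+\theta}+\rho h^{3\ga-1}+K_nh^\ga\big)|t-s|^{2\ga}.
\end{equation}
Furthermore $\|\Psi V_{ij}(x)\|_I\le G$, so that \eqref{eq:sumxi2} and \eqref{eq:trade} give
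\[
|\delta\tilde S_{st}|\le GK_nh^\al|t-s|^\be\le GK_nh^{H-\ga}|t-s|^{2\ga}.
\]
Since $z_0=0$ and $z'_0=0$, we have $z_t=R^z_{0t}$. Recalling that $\ga>\al$ and $\ga>H-\ga$, we find a random variable $G_0$, independent of $n$ and $r$, such that
\begin{equation}\label{eq:ind}
\begin{aligned}
\max_{\lb0,r+h\rb}|z|&\le G_0\,\rho\,(\rho^\theta+h^{3\ga-1})+G_0K_nh^\al,\\
\|R^z\|_{2\ga,\lb0,r+h\rb}&\le G_0\big(\rho+K_nh^{H-\ga}\big).
\end{aligned}
\end{equation}

\step{Step 2: Induction.}
Set $\rho_n=2G_0K_nh^\al$. By Lemma \ref{lem:Kn}, almost surely, for all large $n$,
\[
\rho_n\le1,\qquad G_0(\rho_n^\theta+h^{3\ga-1})\le\tfrac12,\qquad G_0(\rho_n+K_nh^{H-\ga})\le1 .
\]
For such $n$, consider the property
\[
\max_{\lb0,r\rb}|z|\le\rho_n\qquad\text{and}\qquad\|R^z\|_{2\ga,\lb0,r\rb}\le1 .
\]
It is trivial for $r=0$, and \eqref{eq:ind} shows that it passes from $r$ to $r+h$. Hence it holds for $r=T$.

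\step{Step 3: Conclusion.}
We can now take $I=\lb0,T\rb$ in Lemma \ref{lem:quad}. The weight in the sum $S^n-\tilde S$ is $\Psi e''_{ij}$. It satisfies $\|\Psi e''_{ij}\|_I\le G$ and, since $V_{ij}$ and $V_{lij}$ are Lipschitz, $[\Psi e''_{ij}]_I\le G\rho_n$. So \eqref{eq:sumxi2} gives $\max_I|S^n-\tilde S|\le GK_nh^\al\rho_n^\theta$. Together with \eqref{eq:main} for $s=0$, this yields
\[
\max_I|e-\Phi S^n|\le G\max_I|z-S^n|\le GK_n^2h^\al\big(h^{\al\theta}+h^{3\ga-1}+h^{\ga-\al}\big).
\]
On each interval $[t_k,t_{k+1}]$, the paths $y$, $y^n$ and $\Phi S^n$ oscillate by at most $GK_nh^\ga$, by \eqref{eq:scheme} and \eqref{eq:Sbound}. The last bound therefore extends to $[0,T]$, and Lemma \ref{lem:Kn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \emph{(i)}]
By Proposition \ref{prop:exp} and \eqref{eq:Sbound}, almost surely $\sup_{[0,T]}|y-y^n|\le GK_nn^{-\al}$ for all large $n$. It remains to recall that $n^{-\ka}K_n\to0$.
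\end{proof}

\section{Asymptotic error distributions}\label{sec:clt}

We say that $Y_n$ converges stably to $Y$ if $(Y_n,\chi)$ converges in law to $(Y,\chi)$ for every $\sigma(B)$-measurable $\chi$ with values in a Polish space. As $W$ is independent of $B$, integrals of $\sigma(B)$-measurable processes against $W$ are defined as Wiener integrals conditionally on $B$.

\subsection{A central limit theorem for the L\'evy areas}

Versions of the next result are in \cite{NTU,LT,AN2}. The second step of the proof is the elementary second chaos case of the fourth moment theorem; see \cite[Chapters 5 and 6]{NP}.

\begin{prop}\label{prop:clt}
The series \eqref{eq:QP} converge absolutely, and \eqref{eq:covW} is the covariance of a Brownian motion. For $0\le v_0<\dots<v_L\le T$, the vector $\big(n^\al\sum_{v_l\le t_k<v_{l+1}}\xi_k\big)_{l<L}$ converges stably to $(\delta W_{v_lv_{l+1}})_{l<L}$.
\end{prop}

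\begin{proof}
A linear form in this vector can be written as $X_n=n^\al\sum_k\vp^{ij}_{t_k}\xi^{ij}_k$, where $\vp$ is a deterministic step function vanishing outside $[0,T)$.

\step{Step 1: The variance.}
Let $Q(k)$ and $P(k)$ be the terms of the series \eqref{eq:QP}. They are absolutely summable by \eqref{eq:angle}. The variable $\BB^{ij}_{t_kt_{k+1}}$ is a limit of bilinear forms in the increments of $B^i$ and $B^j$, whose coefficients do not depend on $i,j$. Wick's formula, stationarity and scaling thus give
\[
\mE\big[\xi^{ij}_k\xi^{i'j'}_{k+l}\big]=h^{4H}\big(Q(l)\one_{\{i=i',\,j=j'\}}+P(l)\one_{\{i=j',\,j=i'\}}\big).
\]
Since $n^{2\al}h^{4H}=T^{4H-1}h$, dominated convergence in $l$ shows that
\begin{align*}
\mE[X_n^2]&=T^{4H-1}\sum_{l\in\ZZ}\sum_kh\,\big(Q(l)\vp^{ij}_{t_k}\vp^{ij}_{t_{k+l}}+P(l)\vp^{ij}_{t_k}\vp^{ji}_{t_{k+l}}\big)\\
&\longrightarrow\ \sigma^2:=T^{4H-1}\int_0^T\big(Q\vp^{ij}_t\vp^{ij}_t+P\vp^{ij}_t\vp^{ji}_t\big)\,dt .
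\end{align*}
This limit is nonnegative for every $\vp$. Hence $W$ exists, and $\sigma^2$ is the variance of $\int_0^T\vp^{ij}\,dW^{ij}$.

\step{Step 2: The characteristic function.}
We have $X_n=I_2(\phi)$, where $\phi=\sum_k\phi_k$ with $\phi_k\in\ch_k^{\otimes2}$ symmetric and $\|\phi_k\|\le Cn^{-1/2}$. Let $a\in\ch$. By \eqref{eq:orth},
\[
\sum_k\|\Pi_ka\|^2=\Big\langle a,\sum_k\Pi_ka\Big\rangle\le C\|a\|\Big(\sum_k\|\Pi_ka\|^2\Big)^{1/2},
\]
so that $\sum_k\|\Pi_ka\|^2\le C\|a\|^2$. Therefore $|\langle\phi a,a\rangle|\le\sum_k\|\phi_k\|\|\Pi_ka\|^2\le Cn^{-1/2}\|a\|^2$, and the eigenvalues $\lambda_q$ of $\phi$ satisfy $|\lambda_q|\le Cn^{-1/2}$.

In an orthonormal basis $(N_q)$ of $\ch$ made of eigenvectors of $\phi$, we have $X_n=\sum_q\lambda_q(N_q^2-1)$ and $a=\sum_qa_qN_q$. The $N_q$ are independent standard normal variables, whence
\[
\mE\exp(\ii X_n+\ii a)=\prod_q(1-2\ii\lambda_q)^{-1/2}\exp\Big(-\ii\lambda_q-\frac{a_q^2}{2(1-2\ii\lambda_q)}\Big).
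\]
The logarithm of the $q$th factor differs from $-\lambda_q^2-\frac12a_q^2$ by at most $Cn^{-1/2}(\lambda_q^2+a_q^2)$. Since $2\sum_q\lambda_q^2=\mE[X_n^2]$, the product converges to $\exp(-\sigma^2/2)\,\mE\exp(\ii a)$. The variables $\exp(\ii a)$ span a dense subspace of $L^1(\sigma(B))$. So $\mE[Z\exp(\ii X_n)]\to\exp(-\sigma^2/2)\,\mE[Z]$ for every $Z\in L^1(\sigma(B))$. As the linear form was arbitrary, this is the stated stable convergence.
\end{proof}

\subsection{The limit of the weighted sums}

\begin{prop}\label{prop:weighted}
Let $f=\Psi V_{ij}(y)$, regarded as a linear map on $m\times m$ matrices. Then $n^\al S^n$ converges stably in $C([0,T])$ to $\Theta=\int_0^\cdot f_s\,dW_s$.
\end{prop}

\begin{proof}
Tightness follows from \eqref{eq:Sbound}, since the sequence $GK_n$ is tight. Moreover, for any $t\in[0,T]$, the same bound shows that $n^\al S^n_t$ differs from $n^\al\sum_{t_k<t}f_{t_k}\xi_k$ by at most $GK_nh^\be$. It is thus enough to find the joint limit of the latter sums for finitely many values of $t$.

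\step{Step 1: Approximation by step processes.}
For an integer $\nu\ge1$, let $u(r)$ and $v(r)$ be the largest multiples of $T/\nu$ and of $T/\nu^2$, respectively, which do not exceed $r$. Define
\[
f^\nu_r=f_{u(r)}+f'_{i,u(r)}\,\delta B^i_{u(r)v(r)},\qquad\text{so that}\qquad
f_r-f^\nu_r=R^f_{u(r)r}+f'_{i,u(r)}\,\delta B^i_{v(r)r}.
\]
The process $f^\nu$ is a step process with deterministic jump times and $\sigma(B)$-measurable values. By Proposition \ref{prop:clt}, the sums $n^\al\sum_{t_k<t}f^\nu_{t_k}\xi_k$ converge stably to $\int_0^tf^\nu\,dW$, jointly for finitely many $t$. As $\nu\to\infty$, we have $f^\nu\to f$ uniformly, and so $\int_0^tf^\nu\,dW\to\Theta_t$ in probability. By the approximation theorem \cite[Theorem 3.2]{Bi}, it remains to prove that for all $t$ and $\varepsilon>0$,
\begin{equation}\label{eq:approx}
\lim_{\nu\to\infty}\limsup_{n\to\infty}\mathbb P\Big(n^\al\Big|\sum_{t_k<t}(f_{t_k}-f^\nu_{t_k})\xi_k\Big|>\varepsilon\Big)=0 .
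\end{equation}

\step{Step 2: The approximation error.}
Let $n\ge\nu$. Fix a multiple $u$ of $T/\nu$, and let $I$ be the set of grid points $t_k<t$ such that $u(t_k)=u$. The path $r\mapsto R^f_{ur}$ has derivative $f'-f'_u$ and remainder $R^f$, so its norm $\|\cdot\|_I$ is at most $G$. On $I$, this path is $O(\nu^{-2\ga})$ and its derivative is $O(\nu^{-\ga})$. Since $2\ga+\be>\mu$, inequality \eqref{eq:sumxi} gives
\[
n^\al\Big|\sum_{t_k\in I}R^f_{ut_k}\xi_k\Big|\le GK_n\big(\nu^{-2\ga-\be}+\nu^{-\mu}\big)\le GK_n\nu^{-\mu}.
\]
On the other hand, Lemma \ref{lem:mom} with $N\le2n/\nu$ and $A=(T/\nu^2)^H$ gives
\[
n^\al\Big\|\sum_{t_k\in I}\delta B^i_{v(t_k)t_k}\xi_k\Big\|_{L^2}\le C\nu^{-\frac12-2H}.
\]
We sum over the $\nu$ values of $u$ and use $\sup|f'|\le G$. The random variable in \eqref{eq:approx} is then at most $G(K_n\nu^{1-\mu}+Z_{n,\nu})$, where $G$ does not depend on $\nu$ and $\|Z_{n,\nu}\|_{L^2}\le C\nu^{\frac12-2H}$. Both powers of $\nu$ are negative, which proves \eqref{eq:approx}.
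\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \emph{(ii)}]
Proposition \ref{prop:weighted} with $\chi=(\Phi,B)$ shows that $(n^\al\Phi S^n,B)$ converges in law in $C([0,T])$ to $(\Phi\Theta,B)$. By Proposition \ref{prop:exp}, the couple $(n^\al(y-y^n),B)$ has the same limit.

Finally, the process
\[
U_t=\Phi_t\Theta_t=\Phi_t\int_0^t\Psi_sV_{ij}(y_s)\,dW^{ij}_s
\]
is the solution of \eqref{eq:U}, by variation of constants. To be specific, \eqref{eq:U} is a rough equation driven by the geometric lift of $(B,W)$. In this lift, $\int\delta B\,dW$ is a Wiener integral, $\int\delta W\,dB$ is defined by integration by parts, and $\int\delta W\,dW$ is a Stratonovich integral. The product rule shows that \eqref{eq:U} is equivalent to $\Psi_tU_t=\int_0^tf\,dW$, with a rough integral on the right. That integral equals $\Theta_t$, because its compensated Riemann sums are the Wiener integrals of $r\mapsto f_{u(r)}+f'_{i,u(r)}\delta B^i_{u(r)r}$, and these paths converge uniformly to $f$.
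\end{proof}

\end{document}
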